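\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{d_\infty}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Ergodic theorems and optimal rates for inductive means]{Ergodic theorems and optimal rates for inductive means of positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and P\'alfia proved that the inductive means of integrable i.i.d.\ positive operators converge in norm to the Karcher mean. The result has since been extended to totally ergodic sequences, and to generalized Karcher means under an $L\log L$ condition. In this paper we show that a deterministic equivalence lies behind it. For any sequence whose average distance from a point stays bounded, the inductive means converge if and only if the empirical Karcher means do, with the same limit and at the same polynomial rates. Birkhoff's theorem for inductive means follows for every integrable stationary sequence. We determine the optimal rate in the ``nodice'' theorem, which is $(\log n)/n$ in infinite dimensions, already for three operators, against $1/n$ for matrices. Finally we prove the ergodic theorem for generalized Karcher means under a first moment condition, which is also necessary in the i.i.d.\ case.
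\end{abstract}

\maketitle

\section{Inductive means and the Karcher barycenter}

Let $\mathcal H$ be a complex Hilbert space, $\Sa$ the Banach space of bounded self-adjoint operators on it, and $\PP\subset\Sa$ the cone of positive invertible ones. The cone carries the Thompson metric and a distinguished family of geodesics,
\[
\di(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|,\qquad A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}.
\]
If a probability measure $\mu$ on $\PP$ integrates $\di(I,\cdot)$, its \emph{Karcher mean} $\Lambda(\mu)$ is the unique solution $X\in\PP$ of
\begin{equation}\label{eq:Karcher}
\int_\PP\log(X^{-1/2}AX^{-1/2})\,d\mu(A)=0,
\end{equation}
see \cite{LL,LP}. There is no closed formula for it in general. It is approximated by the \emph{inductive means}
\begin{equation}\label{eq:Ind}
S_1:=Y_1,\qquad S_n:=S_{n-1}\#_{1/n}Y_n
\end{equation}
of a sequence $(Y_n)$ in $\PP$. Sturm \cite{St} proved in $\mathrm{CAT}(0)$ spaces that $S_n$ tends almost surely to the barycenter for bounded i.i.d.\ variables. Holbrook \cite{Ho} obtained the corresponding ``nodice'' theorem for periodic sequences of matrices. The metric $\di$ is not $\mathrm{CAT}(0)$, but Lim and P\'alfia \cite{LP} established both theorems in it. Their main result is that $S_n\to\Lambda(\mu)$ almost surely for i.i.d.\ $Y_n$ with an integrable law $\mu$.

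Later work has gone in two directions. The first is dependence. Antezana, Ghiglioni and Stojanoff \cite{AGS} treated ergodic translations of compact groups for $\mathrm{CAT}(0)$-valued functions. Antezana, Ghiglioni, Lim and P\'alfia \cite{AGLP} proved the operator theorem for \emph{totally} ergodic transformations. Pischke \cite{Pi} lists the general ergodic case and the pairwise independent case as open questions in $\mathrm{CAT}(0)$ spaces. For barycenters of empirical measures, in contrast, a full ergodic theorem is known \cite{Na}.

The second direction replaces $\log$ in \eqref{eq:Karcher} by an operator monotone function $f$, as in \cite{Pa}, and \eqref{eq:Ind} by a resolvent iteration. L\'eka and P\'alfia \cite{LeP1,LeP2} proved the i.i.d.\ strong law for these means, most recently under the condition $\E\|f(Y_1)\|\log^+\|f(Y_1)\|<\infty$. They use the logarithmic factor to show that the iterates are bounded, and state in \cite[Section 4]{LeP2} that they expect a first moment to suffice for this.

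In this paper we dispense with both total ergodicity and the logarithmic factor, and we obtain optimal rates. For a point $X\in\PP$ and an arbitrary sequence $(Y_n)$ put
\begin{equation}\label{eq:Not}
\begin{gathered}
y_j:=\log(X^{-1/2}Y_jX^{-1/2}),\qquad m_n:=\frac1n\sum_{j=1}^ny_j,\\
\mu_n:=\frac1n\sum_{j=1}^n\delta_{Y_j},\qquad \Lambda_n:=\Lambda(\mu_n).
\end{gathered}
\end{equation}
Our main result, Theorem~\ref{T:Main}, assumes only that $\frac1n\sum_{j\le n}\di(X,Y_j)$ is bounded. It gives
\[
S_n\to X\quad\Longleftrightarrow\quad\Lambda_n\to X\quad\Longleftrightarrow\quad\|m_n\|\to0,
\]
and it transfers every rate $n^{-\alpha}$, $0<\alpha<1$, among the three statements. The last of them concerns ordinary averages in a Banach space, so the classical limit theorems apply to it.

The idea is to compare $S_n$ with the explicit curve $X^{1/2}e^{m_n}X^{1/2}$. This curve satisfies \eqref{eq:Ind} up to an error that is linear in $\|y_n\|$ and small with $\|m_{n-1}\|+\|m_n\|$. Contraction keeps these errors from being amplified, and nothing has to be estimated along the unknown trajectory $S_n$. Absorbing the averaged noise into a perturbed trajectory is a familiar device of stochastic approximation \cite{KC}. Here it works with first moments only, because the operator concavity of perspectives supplies a Lipschitz constant of linear growth.

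Section 2 contains this Lipschitz estimate. In section 3 we prove the equivalence and derive the ergodic theorem. In section 4 we show that for periodic sequences $\frac{n}{\log n}\di(S_n,\Lambda)$ has a limit, identify the limit, and construct three operators for which it is positive. To our knowledge no rate in $\di$ had been established in infinite dimensions. In section 5 we prove the ergodic theorem for generalized Karcher means under the condition $\E\|f(Y_1)\|<\infty$.

The hypotheses are sharp. The equivalence fails for $2\times2$ matrices if the average distance is allowed to grow, however slowly (Example~\ref{E:Sharp}). The transfer of rates fails at $\alpha=1$ (Theorem~\ref{T:Nodice}). The moment condition is necessary for i.i.d.\ sequences (Theorem~\ref{T:General}).

\section{Technical preliminaries}

The letter $C$ stands for an absolute constant, which may change from line to line. As in \cite{LP}, measures on $\PP$, including laws of random variables, are Borel probability measures concentrated on a separable set. Those that integrate $\di(I,\cdot)$ form the set $\mathcal P^1(\PP)$, equipped with the Wasserstein distance $W_1$.

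We use the following standard facts, see \cite{LL,LP}. The metric $\di$ is complete and induces the norm topology. One has $\di(A,B)\le c$ if and only if $e^{-c}B\le A\le e^cB$. The congruences $A\mapsto GAG^*$ are isometries that commute with $\#_t$ and $\Lambda$. Moreover $\di(A,A\#_tB)=t\,\di(A,B)$ for $t\in[0,1]$, and
\begin{gather}
\|\log A-\log B\|\le\di(A,B),\label{eq:EMI}\\
\di(A\#_tB,A'\#_tB')\le(1-t)\di(A,A')+t\,\di(B,B').\label{eq:Conv}
\end{gather}

\begin{theorem}[see \cite{LP}]\label{T:Karcher}
For $\mu\in\mathcal P^1(\PP)$ equation \eqref{eq:Karcher} has exactly one solution $\Lambda(\mu)$, and $\di(\Lambda(\mu),\Lambda(\nu))\le W_1(\mu,\nu)$ for all $\mu,\nu\in\mathcal P^1(\PP)$.
\end{theorem}

Two local estimates will be needed. If $a,h\in\Sa$ have norm at most $\rho$, then $\|e^a-e^h\|\le e^\rho\|a-h\|$ and $e^a,e^h\ge e^{-\rho}I$. Hence
\begin{equation}\label{eq:Exp}
\di(e^a,e^h)\le e^{2\rho}\|a-h\|.
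\end{equation}
Next, the power series of $\log(e^{a/2}e^he^{a/2})$ is odd, and it reduces to $a+h$ when either variable vanishes. So there is an absolute $\rho_0\in(0,1/4]$ such that
\begin{equation}\label{eq:BCH}
\|\log(e^{a/2}e^he^{a/2})-a-h\|\le C\|a\|\|h\|(\|a\|+\|h\|)\quad\text{if }\|a\|,\|h\|\le\rho_0.
\end{equation}

Let $\mathcal L$ be the set of operator monotone functions $f:(0,\infty)\to\mathbb R$ with $f(1)=0$ and $f'(1)=1$. These functions are operator concave, and $\mathcal L$ is invariant under $f(x)\mapsto-f(1/x)$. For $f\in\mathcal L$ and $A\in\PP$ the perspective
\[
X\mapsto f_X(A):=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2}
\]
is concave on $\PP$ in the Loewner order \cite{ENE,EH}. A bound similar to \eqref{eq:Growth} below appears in \cite[Section 4]{LeP2}.

\begin{lemma}\label{L:Growth}
For $f\in\mathcal L$, $x>0$ and $A,X\in\PP$ we have
\begin{gather}
\min\{x,1/x\}\le xf'(x)\le1+|f(x)|,\label{eq:Scalar}\\
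1+\|f(X^{-1/2}AX^{-1/2})\|\le e^{\di(I,X)}(1+\|f(A)\|).\label{eq:Growth}
\end{gather}
\end{lemma}
\begin{proof}
By concavity, $f'(x)\ge1$ for $x\le1$, while for $x\ge1$ we have $f'(x)\le1$ and $(x-1)f'(x)\le f(x)$. This gives the lower bound in \eqref{eq:Scalar} for $x\le1$ and the upper bound for $x\ge1$. The other cases follow by passing to $-f(1/x)$.

Integrating the upper bound yields $1+|f(e^\tau x)|\le e^{|\tau|}(1+|f(x)|)$. With $\tau=\di(I,X)$, the spectrum of $X^{-1/2}AX^{-1/2}$ lies in $[e^{-\tau}\|A^{-1}\|^{-1},e^\tau\|A\|]$. Since $f$ is increasing, \eqref{eq:Growth} follows.
\end{proof}

\begin{lemma}\label{L:Lip}
For $f\in\mathcal L$, $A\in\PP$ and $a\in\Sa$ with $\|a\|\le1/4$ we have
\[
\|f(e^{-a/2}Ae^{-a/2})-f(A)\|\le30(1+\|f(A)\|)\|a\|.
\]
\end{lemma}
\begin{proof}
Put $L:=1+\|f(A)\|$. By \eqref{eq:Growth}, $\|f_X(A)\|\le3L$ whenever $\|X-I\|\le1/2$. For a unit vector $v$ and $H\in\Sa$ of norm $1/2$, the function $h(u):=\langle f_{I+uH}(A)v,v\rangle$ is therefore concave on $[-1,1]$ and bounded by $3L$ in modulus. For $u\in[0,1]$ concavity gives
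\[
u(h(1)-h(0))\le h(u)-h(0)\le u(h(0)-h(-1)).
\]
Hence $\|f_X(A)-f(A)\|\le12L\|X-I\|$ for $\|X-I\|\le1/2$. Now take $X=e^a$. Then $\|X-I\|\le e^{\|a\|}-1\le2\|a\|$, and
\[
\|e^{-a/2}f_X(A)e^{-a/2}-f_X(A)\|\le(e^{\|a\|}-1)\,3L\le6L\|a\|.\qedhere
\]
\end{proof}

\begin{definition}[Typical sequence]
Let $f\in\mathcal L$. A sequence $(Y_n)$ in $\PP$ is \emph{$f$-typical} for $\mu$ if $\mu_n\to\mu$ weakly and $\int\|f(A)\|\,d\mu_n(A)\to\int\|f(A)\|\,d\mu(A)<\infty$. For $f=\log$ this says that $W_1(\mu_n,\mu)\to0$.
\end{definition}

\begin{lemma}\label{L:Typical}
Let $f\in\mathcal L$.
\begin{enumerate}
\item If $(Y_n)$ is $f$-typical for $\mu$, then for every $X\in\PP$ we have, in norm,
\[
\frac1n\sum_{j=1}^nf(X^{-1/2}Y_jX^{-1/2})\to\int_\PP f(X^{-1/2}AX^{-1/2})\,d\mu(A).
\]
\item Let $(Y_n)$ be stationary with $\E\|f(Y_1)\|<\infty$, and let $\mu^\omega$ be the conditional law of $Y_1$ given the invariant $\sigma$-field. Then $(Y_n(\omega))$ is almost surely $f$-typical for $\mu^\omega$.
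\item Let the $Y_n$ be pairwise independent with common law $\mu$ and $\E\|f(Y_1)\|<\infty$. Then $(Y_n)$ is almost surely $f$-typical for $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we may work in a closed separable subset of $\PP$.

For (1), Skorokhod's representation theorem gives random variables $Z_n\to Z$ a.s.\ with laws $\mu_n$ and $\mu$. By Scheff\'e's lemma the variables $\|f(Z_n)\|$ are uniformly integrable. By \eqref{eq:Growth} so are $\|f(X^{-1/2}Z_nX^{-1/2})-f(X^{-1/2}ZX^{-1/2})\|$. These tend to $0$ a.s., hence in mean.

For (2), apply Birkhoff's theorem to $\|f(\cdot)\|$ and to a countable family of bounded continuous functions that determines weak convergence. For (3), use Etemadi's strong law \cite{Et} in the same way.
\end{proof}

\section{Comparison of inductive means with linear averages}

In this section we prove the following deterministic theorem. The notation is that of \eqref{eq:Ind} and \eqref{eq:Not}.

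\begin{theorem}\label{T:Main}
Let $X\in\PP$ and let $(Y_n)$ be a sequence in $\PP$ with
\[
M:=\sup_n\frac1n\sum_{j=1}^n\di(X,Y_j)<\infty.
\]
If one of the three sequences $\di(S_n,X)$, $\di(\Lambda_n,X)$, $\|m_n\|$ is majorized by a nonincreasing sequence $(\varepsilon_n)$, then all three are majorized by
\[
C(1+M)^2\,\frac1n\sum_{j=1}^n\varepsilon_j.
\]
In particular, if one of them is $o(1)$, or is $O(n^{-\alpha})$ or $o(n^{-\alpha})$ for some $0<\alpha<1$, then so are the other two.
\end{theorem}

The proof rests on an estimate for a single geodesic step.

\begin{lemma}\label{L:Step}
For all $a,y\in\Sa$ and $t\in[0,1]$ we have
\begin{align}
\|\log(e^{-a/2}e^ye^{-a/2})-y\|&\le C(1+\|y\|)\|a\|,\label{eq:Step1}\\
\|\log(e^a\#_te^y)-(1-t)a-ty\|&\le Ct(1+\|y\|)\|a\|.\label{eq:Step2}
\end{align}
\end{lemma}
\begin{proof}
Put $z:=\log(e^{-a/2}e^ye^{-a/2})$, so that $\|z\|=\di(e^a,e^y)\le\|a\|+\|y\|$. This gives \eqref{eq:Step1} for $\|a\|\ge1/4$, and Lemma~\ref{L:Lip} gives it for smaller $a$.

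Let $E$ be the left side of \eqref{eq:Step2}. Compare $e^a\#_te^y$ with $e^a\#_tI=e^{(1-t)a}$ and with $I\#_te^y=e^{ty}$. By \eqref{eq:EMI} and \eqref{eq:Conv} we get $E\le2t\|y\|$ and $E\le2\|a\|$. The first bound suffices if $\|a\|\ge\rho_0/2$, and the second if $t\|y\|\ge\rho_0/2$. In the remaining case $\|tz\|\le\rho_0$. Since $e^a\#_te^y=e^{a/2}e^{tz}e^{a/2}$, \eqref{eq:BCH} gives
\[
E\le Ct\|a\|\|z\|+t\|z-y\|+t\|a\|,
\]
and \eqref{eq:Step1} finishes the proof.
\end{proof}

The next inequalities hold with no assumption on the sequence. The first inequality in \eqref{eq:C3} is a form of a result of Yamazaki \cite{Ya}; we include a short proof.

\begin{proposition}\label{P:Compare}
Put $L_j:=1+\di(X,Y_j)$, $S_0:=X$ and $m_0:=0$. Then for all $n\ge1$
\begin{gather}
\di(S_n,X)\le\|m_n\|+\frac Cn\sum_{j=1}^nL_j(\|m_{j-1}\|+\|m_j\|),\label{eq:C1}\\
\|m_n\|\le\di(S_n,X)+\frac Cn\sum_{j=1}^nL_j\,\di(S_{j-1},X),\label{eq:C2}\\
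\di(\Lambda_n,X)\le\|m_n\|\le\frac Cn\Big(\sum_{j=1}^nL_j\Big)\di(\Lambda_n,X).\label{eq:C3}
\end{gather}
\end{proposition}
\begin{proof}
After a congruence we may assume $X=I$, so that $Y_j=e^{y_j}$ and $L_j=1+\|y_j\|$.

Let $\pi(m):=m/\max\{1,\|m\|\}$ be the radial retraction onto the unit ball of $\Sa$. Put $a_j:=\pi(m_j)$ and $\Delta_j:=\di(e^{a_{j-1}}\#_{1/j}Y_j,e^{a_j})$. By \eqref{eq:Conv},
\[
j\,\di(S_j,e^{a_j})\le(j-1)\,\di(S_{j-1},e^{a_{j-1}})+j\Delta_j.
\]
Summing, $\di(S_n,I)\le\|m_n\|+\frac1n\sum_{j\le n}j\Delta_j$. So \eqref{eq:C1} follows once we show
\begin{equation}\label{eq:Defect}
j\Delta_j\le CL_j(\|m_{j-1}\|+\|m_j\|).
\end{equation}
Write $t=1/j$ and note that $m_j=(1-t)m_{j-1}+ty_j$.

Suppose first that $\|m_{j-1}\|+\|m_j\|\le1$. Then $a_{j-1}=m_{j-1}$, $a_j=m_j$ and $t\|y_j\|\le1$. Thus $\|\log(e^{a_{j-1}}\#_tY_j)\|\le2$ by \eqref{eq:Conv}, and \eqref{eq:Defect} follows from \eqref{eq:Step2} and \eqref{eq:Exp}.

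Otherwise it is enough to show $j\Delta_j\le CL_j$. The map $\pi$ is $2$-Lipschitz and $\|\pi((1-t)m)-\pi(m)\|\le t$, so $\|a_j-a_{j-1}\|\le2tL_j$. By \eqref{eq:Exp},
\[
j\Delta_j\le\di(e^{a_{j-1}},Y_j)+j\,\di(e^{a_{j-1}},e^{a_j})\le L_j+2e^2L_j.
\]

For \eqref{eq:C2}, apply \eqref{eq:Step2} with $a=\log S_{j-1}$ and $t=1/j$ to get
\[
\|j\log S_j-(j-1)\log S_{j-1}-y_j\|\le CL_j\|\log S_{j-1}\|,
\]
and sum over $j\le n$.

Finally, substitution into \eqref{eq:Karcher} shows that $I=\Lambda(\frac12\mu_n+\frac12\delta_{\exp(-m_n)})$ and $\Lambda_n=\Lambda(\frac12\mu_n+\frac12\delta_{\Lambda_n})$. By Theorem~\ref{T:Karcher},
\[
\di(I,\Lambda_n)\le\tfrac12\di(e^{-m_n},\Lambda_n)\le\tfrac12\|m_n\|+\tfrac12\di(I,\Lambda_n),
\]
which is the first inequality in \eqref{eq:C3}. For the second, put $a=\log\Lambda_n$. The operators $\log(e^{-a/2}e^{y_j}e^{-a/2})$, $j\le n$, add up to zero, so it suffices to average \eqref{eq:Step1}.
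\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We have $\sum_{j\le n}L_j\le(1+M)n$ for every $n$. Summation by parts therefore gives $\sum_{j\le n}L_j\eta_j\le(1+M)\sum_{j\le n}\eta_j$ for every nonincreasing sequence $\eta_j\ge0$. Apply this with $\eta_j=\varepsilon_{\max\{1,j-1\}}\ge\varepsilon_j$, for which $\sum_{j\le n}\eta_j\le2\sum_{j\le n}\varepsilon_j$. Write $\bar\varepsilon_n:=\frac1n\sum_{j\le n}\varepsilon_j\ge\varepsilon_n$.

If $\|m_n\|\le\varepsilon_n$ for all $n$, then \eqref{eq:C1} and \eqref{eq:C3} bound the other two sequences by $C(1+M)\bar\varepsilon_n$. If $\di(\Lambda_n,X)\le\varepsilon_n$, then $\|m_n\|\le C(1+M)\varepsilon_n$ by \eqref{eq:C3}, and we are in the previous case. If $\di(S_n,X)\le\varepsilon_n$, then \eqref{eq:C2} and \eqref{eq:C3} give $\di(\Lambda_n,X)\le\|m_n\|\le C(1+M)\bar\varepsilon_n$.

For the last assertion, let $\varepsilon_n$ be the supremum of the given sequence over the indices $j\ge n$.
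\end{proof}

\begin{corollary}[Ergodic theorem]\label{C:Ergodic}
If $\mu\in\mathcal P^1(\PP)$ and $W_1(\mu_n,\mu)\to0$, then $S_n\to\Lambda(\mu)$ in $\di$. Consequently, for every stationary sequence with $\E\,\di(I,Y_1)<\infty$ we have $S_n(\omega)\to\Lambda(\mu^\omega)$ almost surely. If the sequence is ergodic, or pairwise independent and identically distributed, with marginal $\mu\in\mathcal P^1(\PP)$, then $S_n\to\Lambda(\mu)$ almost surely.
\end{corollary}
\begin{proof}
Take $X=\Lambda(\mu)$. Then $M<\infty$, and $\Lambda_n\to X$ by Theorem~\ref{T:Karcher}, so Theorem~\ref{T:Main} applies. The rest follows from Lemma~\ref{L:Typical}.
\end{proof}

For matrices the classical rates carry over in both directions.

\begin{corollary}
Let $\dim\mathcal H=N<\infty$ and let $(Y_n)$ be i.i.d.\ with law $\mu\in\mathcal P^1(\PP)$. Put $X=\Lambda(\mu)$ and $\sigma^2=\E\,\di(X,Y_1)^2$.
\begin{enumerate}
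\item For $1<p<2$, $\di(S_n,X)=o(n^{1/p-1})$ a.s.\ if and only if $\E\,\di(X,Y_1)^p<\infty$.
\item $\di(S_n,X)=O(\sqrt{(\log\log n)/n})$ a.s.\ if and only if $\sigma<\infty$.
\item $\E\,\di(S_n,X)\le C\sigma(1+\sigma)\sqrt{\log(2N)/n}$ for every $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $y_j$ are centered and i.i.d., and $M<\infty$ a.s. With $\|m_n\|$ in place of $\di(S_n,X)$, (1) is the Marcinkiewicz--Zygmund law and (2) is the law of the iterated logarithm with its converse. Theorem~\ref{T:Main} transfers both.

The type $2$ constant of the $N\times N$ matrices in the operator norm is at most $C\sqrt{\log(2N)}$ \cite{TJ}, so $\E\|m_j\|^2\le C\sigma^2\log(2N)/j$. Now (3) follows from \eqref{eq:C1} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{example}\label{E:Sharp}
No unbounded growth condition can replace $M<\infty$. Let $0<h_l\le l$ increase to infinity as slowly as we please. Put $r_l=l$ if $l$ is a power of two, and $r_l=h_l$ otherwise. With $\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, let $(Y_n)$ consist of the consecutive blocks
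\[
e^{r_l\sigma_1},\ e^{-r_l\sigma_1},\ e^{r_l\sigma_2},\ e^{-r_l\sigma_2},\qquad l=1,2,\dots
\]
Then $\frac1n\sum_{j\le n}\di(I,Y_j)\le h_n+O(1)$. The sequence $S_n$ diverges, because $\di(S_{n-1},S_n)=\di(S_{n-1},Y_n)/n$ while $\di(I,Y_n)/n\not\to0$.

Nevertheless $\Lambda_n\to I$. The matrices $Z=\exp(\rho(\sigma_1\cos\theta+\sigma_2\sin\theta))$ form a totally geodesic plane on which $\di$ is the hyperbolic metric of curvature $-1$. The mean $\Lambda_n$ lies in this plane and minimizes $\sum_{j\le n}\di(\cdot,Y_j)^2$ there. Let $d_1,\dots,d_4$ be the distances from $Z$ to the points of a block with $r_l=r$. By the law of cosines,
\[
\prod_j\frac{\cosh d_j}{\cosh r}\ge(1+\sinh^2\rho\sin^2\theta)(1+\sinh^2\rho\cos^2\theta)\ge\cosh^2\rho.
\]
Since $d^2$ is a convex function of $\log\cosh d$ with derivative $2d\coth d$, we get $\sum_j(d_j^2-r^2)\ge4r\log\cosh\rho$. Each of the at most three points of an incomplete block contributes $d^2-r^2\ge-2n\rho$. Comparing $Z=\Lambda_n$ with $I$ gives $4\sum_{l\le n/4}r_l\log\cosh\rho\le6n\rho$. As $\frac1n\sum_{l\le n/4}r_l\to\infty$, this forces $\rho\to0$.
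\end{example}

\section{The optimal rate in the nodice theorem}

Let $A_1,\dots,A_k\in\PP$, let $X=\Lambda(\frac1k\sum_j\delta_{A_j})$, and let $Y_n=A_j$ for $n\equiv j\pmod k$. Then $y_1+\dots+y_k=0$, so $\|m_n\|=O(1/n)$ and Theorem~\ref{T:Main} gives
\[
\di(S_n,X)=O\Big(\frac{\log n}n\Big).
\]
The same holds if each period is permuted arbitrarily. For such sequences of matrices Ghiglioni \cite{Gh} obtained $O(n^{-1/2})$. We now show that the logarithm is really present.

Write $\ad_yw=[y,w]$. For $y\in\Sa$ the spectrum of $\ad_y$ is real, and we define
\[
K_y:=\phi(\ad_y),\qquad\phi(x):=\frac x2\coth\frac x2-1=\frac{x^2}{12}-\frac{x^4}{720}+O(x^6).
\]
The identity $\phi(x)=\pi\int_0^\infty(1-\cos ux)\sinh^{-2}(\pi u)\,du$ holds for $|\operatorname{Im}x|<2\pi$. It gives
\begin{equation}\label{eq:Levy}
K_yw=\frac\pi2\int_0^\infty\big(2w-e^{\ii uy}we^{-\ii uy}-e^{-\ii uy}we^{\ii uy}\big)\frac{du}{\sinh^2\pi u}.
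\end{equation}
In particular $K_y$ maps $\Sa$ to itself and $K_yy=0$. With $p_j:=y_1+\dots+y_j$ and $p_0:=0$, put
\[
K:=\sum_{j=1}^kK_{y_j},\qquad b:=\sum_{j=1}^kK_{y_j}p_{j-1},\qquad\beta:=\inf_{w\in\Sa}\|b+Kw\|.
\]

\begin{theorem}[Nodice rate]\label{T:Nodice}
With this notation the following hold.
\begin{enumerate}
\item $\displaystyle\lim_{n\to\infty}\frac n{\log n}\,\di(S_n,X)=\frac\beta k$.
\item If $b\in K\Sa$, which is always the case when $\dim\mathcal H<\infty$, then $\di(S_n,X)=O(1/n)$.
\item If $\dim\mathcal H=\infty$ and $k\ge3$, there are $A_1,\dots,A_k$, arbitrarily close to $I$, with $\beta>0$.
\end{enumerate}
\end{theorem}

The rate $1/n$ for matrices is attributed to Holbrook in \cite{Gh}, and we include it for comparison. For $k\le2$ the $y_j$ commute and $b=0$, so (3) covers every possible $k$. In the rest of this section $O(\cdot)$ may depend on the fixed data.

\begin{lemma}\label{L:Taylor}
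For fixed $y\in\Sa$ and small $t>0$ and $a\in\Sa$,
\[
\log(e^a\#_te^y)=(1-t)a+ty-tK_ya+O\big(t\|a\|(t+\|a\|)\big).
\]
\end{lemma}
\begin{proof}
The map $z(a):=\log(e^{-a/2}e^ye^{-a/2})$ is real analytic and $z(0)=y$. Differentiate $e^{z(a)}=e^{-a/2}e^ye^{-a/2}$ at $0$, and multiply by $e^{-y/2}$ on the left and on the right. This gives
\[
\frac{\sinh(\ad_y/2)}{\ad_y/2}\,z'(0)a=-\cosh(\ad_y/2)\,a.
\]
Hence $z(a)=y-a-K_ya+O(\|a\|^2)$. Now apply \eqref{eq:BCH} with $h=tz(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Nodice} (1) and (2)]
Assume $X=I$. Put $\Phi_j(u):=j\log(e^{u/(j-1)}\#_{1/j}Y_j)$, so that $u_j:=j\log S_j$ satisfies $u_j=\Phi_j(u_{j-1})$. By Lemma~\ref{L:Taylor}, for large $j$ and $\|u\|\le2\sqrt j$,
\[
\Phi_j(u)=u+y_j-\frac{K_{y_j}u}{j-1}+O\Big(\frac{(1+\|u\|)^2}{j^2}\Big).
\]
Let $n$ be a large multiple of $k$ and $\|u\|\le\sqrt n$. After $l\le k$ steps the point $u$ has moved to $u+p_l+O((1+\|u\|)/n)$. Since $p_k=0$, a full period gives
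\begin{equation}\label{eq:Period}
\Phi_{n+k}\circ\dots\circ\Phi_{n+1}(u)=u-\frac{b+Ku}n+O\Big(\frac{(1+\|u\|)^2}{n^2}\Big).
\end{equation}
As $\di(S_{j-1},S_j)=O(1/j)$, it is enough to consider indices $n$ divisible by $k$.

Fix $w\in\Sa$ and put $r_n:=n\,\di(S_n,e^{w/n})$. By \eqref{eq:Conv}, the steps $n+1,\dots,n+k$ of \eqref{eq:Ind} contract $\di$ by the factor $n/(n+k)$. They send $e^{w/n}$ to $e^{w'/(n+k)}$, where $w'$ is the value of \eqref{eq:Period} at $u=w$. By \eqref{eq:Exp},
\[
r_{n+k}\le r_n+(1+O(1/n))\|w'-w\|\le r_n+\frac{\|b+Kw\|}n+O(n^{-2}).
\]
Summing, we obtain
\begin{equation}\label{eq:Upper}
\|u_n\|=n\,\di(S_n,I)\le\frac{\|b+Kw\|}k\log n+O(1).
\end{equation}

For the lower bound, the Hahn--Banach theorem gives a linear functional $\ell$ on $\Sa$ with $\|\ell\|\le1$, $\ell\circ K=0$ and $\ell(b)=\beta$. By \eqref{eq:Period} and \eqref{eq:Upper},
\[
\ell(u_{n+k})=\ell(u_n)-\frac\beta n+O\Big(\frac{\log^2n}{n^2}\Big).
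\]
Hence $\|u_n\|\ge\frac\beta k\log n-O(1)$. Together with \eqref{eq:Upper} this proves (1).

If $b\in K\Sa$, then \eqref{eq:Upper} gives the rate $O(1/n)$. In finite dimensions each $K_{y_j}$ is positive semidefinite for the trace inner product, because $\phi\ge0$ on $\mathbb R$. So $K\Sa=(\bigcap_j\ker K_{y_j})^\perp$ contains the range of every $K_{y_j}$, and hence contains $b$.
\end{proof}

To bound $\beta$ from below we use a maximum principle.

\begin{lemma}\label{L:Max}
If $b+Kw\le-cI$ for some $w\in\Sa$ and $c>0$, then $\beta\ge c$.
\end{lemma}
\begin{proof}
Let $v\in\Sa$, and let $\ell$ be a state for which $\ell(v)$ is the least point of the spectrum of $v$. Then $\ell(UvU^*)\ge\ell(v)$ for all unitaries $U$, so $\ell(Kv)\le0$ by \eqref{eq:Levy}. Therefore $\ell(b+K(w+v))\le-c$, and $\|b+K(w+v)\|\ge c$.
\end{proof}

In finite dimensions the trace rules out the hypothesis of this lemma. The construction below exploits Halmos' observation \cite{Ha} that in infinite dimensions the identity is a sum of self-commutators.

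\begin{proof}[Proof of Theorem~\ref{T:Nodice} (3)]
Let $\zeta=e^{2\pi\ii/3}$ and let $T$ be an operator of small norm, to be chosen below. For $j=1,2,3$ put
\[
y_j:=\ii(\zeta^jT-\zeta^{-j}T^*),\qquad q_j:=\frac{\zeta^jT+\zeta^{-j}T^*}{2\sqrt3},\qquad A_j:=e^{y_j},
\]
and put $A_j:=I$ for $3<j\le k$. Then $\sum y_j=0$, so $X=I$. The indices $j>3$ contribute nothing to $K$ and $b$.

We first expand $K$ and $b$ in powers of $T$. Since $\zeta-1=\ii\sqrt3(1+\zeta)$, we have $q_{j+1}-q_j=\frac12(y_j+y_{j+1})$. Thus $w_0:=q_j-p_{j-1}-\frac12y_j$ does not depend on $j\in\{1,2,3\}$, and $b+Kw_0=\sum_jK_{y_j}q_j$. Direct calculation gives $[y_j,q_j]=\frac{\ii}{\sqrt3}[T,T^*]$ for each $j$, and
\begin{gather*}
\sum_j\ad_{y_j}=0,\qquad\sum_j\ad_{y_j}^2=3(\ad_T\ad_{T^*}+\ad_{T^*}\ad_T),\\
\sum_j\ad_{y_j}^3=-3\ii(\ad_T^3-\ad_{T^*}^3).
\end{gather*}
Consequently $\sum_j\ad_{y_j}^2q_j=0$ and $\sum_j\ad_{y_j}^4q_j=2\sqrt3\,\re(\ad_T^4T^*)$, where $\re Z=\frac12(Z+Z^*)$. With $c_0:=\sqrt3/360$, the series of $\phi$ yields
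\begin{equation}\label{eq:Expand}
\begin{split}
b+Kw_0&=-c_0\re(\ad_T^4T^*)+O(\|T\|^7),\\
K&=\tfrac14(\ad_T\ad_{T^*}+\ad_{T^*}\ad_T)+O(\|T\|^4),
\end{split}
\end{equation}
with absolute implied constants.

We now choose $T$. Write $\mathcal H=\bigoplus_{v\in\mathbb Z_3^2}\mathcal H_v$, where each $\mathcal H_v$ is a copy of one infinite dimensional space. On that space pick isometries $U_1,U_2$ with $U_1U_1^*+U_2U_2^*=I$. Let $(z_0,z_1,z_2)=(0,1,1+\zeta)$, so that $z_{j+1}-z_j=\zeta^j$ for $j\in\mathbb Z_3$. The nine numbers $\xi_{(j,l)}:=z_j+2z_l$ are distinct. Let $D$ be the normal operator that acts as $\xi_v$ on $\mathcal H_v$.

Consider the directed graph on $\mathbb Z_3^2$ with the edges $v\to v+(1,0)$ and $v\to v+(0,1)$. For an edge $\gamma:v\to v'$, let $V_\gamma$ vanish on $\mathcal H_v^\perp$ and map $\mathcal H_v$ into $\mathcal H_{v'}$. It acts by $U_1$ for edges of the first kind and by $U_2/\sqrt8$ for edges of the second kind. With $\delta_\gamma:=\xi_{v'}-\xi_v$ we have $[D,V_\gamma]=\delta_\gamma V_\gamma$, and $\delta_\gamma^3$ equals $1$ or $8$ respectively. One edge of each kind leaves every vertex and one of each kind enters it, so
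\begin{equation}\label{eq:Flux}
\sum_\gamma\delta_\gamma^3(V_\gamma^*V_\gamma-V_\gamma V_\gamma^*)=2I-I=I.
\end{equation}
Put $V:=\sum_\gamma V_\gamma$ and $T:=\varepsilon^2(D+\varepsilon V)$ for small $\varepsilon>0$. Then $[T,T^*]=\varepsilon^4(\varepsilon G+\varepsilon^2[V,V^*])$, where
\[
G:=[V,D^*]+[D,V^*]=-\sum_\gamma(\bar\delta_\gamma V_\gamma+\delta_\gamma V_\gamma^*).
\]
It follows that, for some operator $Q$ independent of $\varepsilon$,
\[
\varepsilon^{-10}\ad_T^4T^*=\varepsilon\ad_D^3G+\varepsilon^2\big([V,\ad_D^2G]+\ad_DQ\big)+O(\varepsilon^3).
\]

The operator $\ad_D^3G=\sum_\gamma\delta_\gamma^3(\delta_\gamma V_\gamma^*-\bar\delta_\gamma V_\gamma)$ is skew-adjoint, because each $\delta_\gamma^3$ is real. The diagonal blocks of $\ad_DQ$ vanish. Next, $\ad_D^2G=-\sum_\gamma\delta_\gamma^2(\bar\delta_\gamma V_\gamma+\delta_\gamma V_\gamma^*)$. No edge is the reverse of another, so the only products in $[V,\ad_D^2G]$ with nonzero diagonal blocks are $V_\gamma V_\gamma^*$ and $V_\gamma^*V_\gamma$. The block diagonal part of this commutator is therefore the left side of \eqref{eq:Flux}. Hence
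\[
\re(\ad_T^4T^*)=\varepsilon^{12}(I+R+O(\varepsilon)),
\]
where $R\in\Sa$ is independent of $\varepsilon$ and has zero diagonal blocks.

Let $W\in\Sa$ have zero diagonal blocks and off-diagonal blocks $R_{vv'}/|\xi_v-\xi_{v'}|^2$. Then $\ad_D\ad_{D^*}W=\ad_{D^*}\ad_DW=R$, and \eqref{eq:Expand} gives $KW=\frac12\varepsilon^4(R+O(\varepsilon))$. Using \eqref{eq:Expand} again,
\[
b+K(w_0+2c_0\varepsilon^8W)=-c_0\varepsilon^{12}(I+O(\varepsilon)).
\]
For small $\varepsilon$, Lemma~\ref{L:Max} yields $\beta\ge c_0\varepsilon^{12}/2>0$.
\end{proof}

\section{Convergence of resolvent iterations under a first moment}

Fix $f\in\mathcal L$. We quote two results. First, if $\int\|f_X(A)\|\,d\mu(A)<\infty$ for all $X\in\PP$, then the generalized Karcher equation
\[
\int_\PP f_X(A)\,d\mu(A)=0
\]
has a unique solution $X=\Lambda_f(\mu)$ \cite[Theorem 6.5]{LeP1}. By \eqref{eq:Growth} this hypothesis is equivalent to $\int\|f(A)\|\,d\mu(A)<\infty$. Second, for $\lambda>0$ and $A,X\in\PP$ the equation
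\begin{equation}\label{eq:Res}
\lambda f_Z(A)+\log_ZX=0
\end{equation}
has a unique solution $Z=J_\lambda^A(X)$ in $\PP$, and this \emph{resolvent} is increasing in $X$ for the Loewner order; see \cite{Pa} and \cite[Section 4]{LeP2}.

For $f=\log$ one has $J_\lambda^A(X)=X\#_{\lambda/(1+\lambda)}A$. In that case the iteration below produces the inductive means of $S_0,Y_1,Y_2,\dots$

\begin{theorem}\label{T:General}
Let $f\in\mathcal L$, $S_0\in\PP$ and $S_n:=J_{1/n}^{Y_n}(S_{n-1})$.
\begin{enumerate}
\item If $(Y_n)$ is $f$-typical for $\mu$, then $S_n\to\Lambda_f(\mu)$ in $\di$.
\item If $(Y_n)$ is stationary and $\E\|f(Y_1)\|<\infty$, then $S_n(\omega)\to\Lambda_f(\mu^\omega)$ almost surely. For ergodic, or pairwise independent and identically distributed, sequences with marginal $\mu$ and $\E\|f(Y_1)\|<\infty$, the limit is $\Lambda_f(\mu)$.
\item If $(Y_n)$ is i.i.d., then $S_n$ converges almost surely in $\PP$ if and only if $\E\|f(Y_1)\|<\infty$.
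\end{enumerate}
\end{theorem}

In general the resolvents are not uniformly contractive on $\PP$. The following lemma replaces \eqref{eq:Conv} and \eqref{eq:Step2}. Its gain in \eqref{eq:Contr} has a coefficient that depends on only one of the two points, so we need no a priori bound on $S_n$. Monotonicity is used to reduce to a scalar problem, as it is in \cite{LeP2}.

\begin{lemma}\label{L:Res}
Let $0<\lambda\le1$, $A\in\PP$ and $L:=1+\|f(A)\|$. For $X,Z\in\PP$ and $c:=\di(X,Z)$,
\begin{equation}\label{eq:Contr}
\di(J_\lambda^A(X),J_\lambda^A(Z))\le c-\frac\lambda2e^{-\di(Z,A)}(1-e^{-c}).
\end{equation}
If $a\in\Sa$, $\|a\|\le\rho_0$ and $\lambda L\le\rho_0/2$, then
\begin{equation}\label{eq:Cons}
\|\log J_\lambda^A(e^a)-a-\lambda f(A)\|\le C\lambda L(\|a\|+\lambda L).
\end{equation}
\end{lemma}
\begin{proof}
For $x>0$ let $g(x)$ be the unique real solution of $g=f(xe^{-\lambda g})$. It lies between $0$ and $f(x)$, and $xe^{-\lambda g(x)}$ lies between $1$ and $x$. By \eqref{eq:Scalar},
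\begin{equation}\label{eq:g}
|g(x)-f(x)|\le\lambda(1+|f(x)|)^2.
\end{equation}
The operator $e^{\lambda g(A)}$ solves \eqref{eq:Res} for $X=I$, and \eqref{eq:Res} is equivariant under congruences. Hence
\begin{equation}\label{eq:Formula}
J_\lambda^A(X)=X^{1/2}\exp\big(\lambda g(X^{-1/2}AX^{-1/2})\big)X^{1/2}.
\end{equation}

To prove \eqref{eq:Contr} we may assume $Z=I$. Put $r:=\di(I,A)$. By \eqref{eq:Formula}, $J_\lambda^A(e^\tau I)=\exp\eta_\tau(A)$, where $\eta=\eta_\tau(x)$ solves $\eta=\tau+\lambda f(xe^{-\eta})$. The number $u:=xe^{-\eta}$ lies between $1$ and $e^{-\tau}x$. So for $x$ in the spectrum of $A$, \eqref{eq:Scalar} gives
\[
0<\frac{\partial\eta}{\partial\tau}=\frac1{1+\lambda uf'(u)}\le\frac1{1+\lambda e^{-r-|\tau|}}\le1-\frac\lambda2e^{-r-|\tau|}.
\]
Let $c'$ be the right side of \eqref{eq:Contr}. Integration gives $\eta_c\le\eta_0+c'$ and $\eta_{-c}\ge\eta_0-c'$ on the spectrum of $A$. Since $e^{-c}I\le X\le e^cI$, monotonicity of the resolvent yields
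\[
e^{-c'}J_\lambda^A(I)\le J_\lambda^A(e^{-c}I)\le J_\lambda^A(X)\le J_\lambda^A(e^cI)\le e^{c'}J_\lambda^A(I),
\]
which is \eqref{eq:Contr}.

For \eqref{eq:Cons}, put $B:=e^{-a/2}Ae^{-a/2}$. By \eqref{eq:Growth}, $1+\|f(B)\|\le2L$, so $\|g(B)\|\le2L$. By \eqref{eq:g} and Lemma~\ref{L:Lip}, $\|g(B)-f(A)\|\le4\lambda L^2+30L\|a\|$. Now apply \eqref{eq:BCH} to \eqref{eq:Formula} with $h=\lambda g(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
Let $(Y_n)$ be $f$-typical for $\mu$ and let $X=\Lambda_f(\mu)$. In this proof we write
\[
y_j:=f(X^{-1/2}Y_jX^{-1/2}),\quad m_n:=\frac1n\sum_{j=1}^ny_j,\quad L_j:=1+\|y_j\|,\quad\kappa_j:=e^{-\di(X,Y_j)}.
\]
By Lemma~\ref{L:Typical}, \eqref{eq:Growth} and weak convergence, respectively,
\begin{equation}\label{eq:Three}
m_n\to0,\qquad\sup_n\frac1n\sum_{j=1}^nL_j<\infty,\qquad\frac1n\sum_{j=1}^n\kappa_j\to\kappa>0.
\end{equation}
Only these three properties are used below, so after a congruence we may assume $X=I$.

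We have $m_n=m_{n-1}+(y_n-m_{n-1})/n$, and in particular $L_n/n\to0$. By \eqref{eq:Cons} and \eqref{eq:Exp}, for large $n$,
\[
\di\big(J_{1/n}^{Y_n}(e^{m_{n-1}}),e^{m_n}\big)\le\frac{\varepsilon_nL_n}n,\qquad\varepsilon_n:=C\Big(\|m_{n-1}\|+\frac{L_n}n\Big)\to0.
\]
Put $r_n:=\di(S_n,e^{m_n})$ and $\psi(c):=1-e^{-\max\{c,0\}}$. For large $n$ we have $e^{-\|m_{n-1}\|}\ge1/2$, so \eqref{eq:Contr} with $Z=e^{m_{n-1}}$ gives
\begin{equation}\label{eq:Rec}
r_n\le r_{n-1}-\frac{\kappa_n}{4n}\psi(r_{n-1})+\frac{\varepsilon_nL_n}n.
\end{equation}

By \eqref{eq:Three}, $\theta_N:=\sum_{N<j\le2N}\varepsilon_jL_j/j\to0$, and $\sum_{N<j\le2N}\kappa_j/(4j)\ge\kappa/10$ for large $N$. Dropping the negative term in \eqref{eq:Rec} shows that
\begin{equation}\label{eq:Block}
r_{2N}-\theta_N\le r_j\le r_N+\theta_N\qquad(N\le j\le2N).
\end{equation}
Summing \eqref{eq:Rec} over $N<n\le2N$ then gives
\[
r_{2N}\le r_N+\theta_N-\frac\kappa{10}\psi(r_{2N}-\theta_N).
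\]
Fix $\delta>0$. For all large $N$ it follows that
\[
r_{2N}\le\max\Big\{\delta,\ r_N-\frac\kappa{20}\psi(\delta/2)\Big\}.
\]
Hence $r_N\le\delta$ for all sufficiently large powers of two $N$. By \eqref{eq:Block} we get $r_n\to0$, and so $\di(S_n,I)\le r_n+\|m_n\|\to0$. This proves (1). Part (2) follows from it and Lemma~\ref{L:Typical}.

It remains to prove necessity in (3). Suppose that $S_n$ converges almost surely in $\PP$. By \eqref{eq:Res},
\[
\frac1n\|f(S_n^{-1/2}Y_nS_n^{-1/2})\|=\di(S_n,S_{n-1})\to0.
\]
Since $(S_n)$ is bounded in $\di$, \eqref{eq:Growth} gives $\|f(Y_n)\|/n\to0$ almost surely. By the second Borel--Cantelli lemma the probabilities of the independent events $\{\|f(Y_n)\|>n\}$ are summable. This means that $\E\|f(Y_1)\|<\infty$.
\end{proof}

\end{document}
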